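# A short proof of the Lam–Pylyavskyy theorem on Temperley–Lieb pfaffinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy showed that Temperley–Lieb pfaffinants decompose products of complementary Pfaffians, form a basis of the span of these products, and are nonnegative on planar networks. They also characterized the network-nonnegative elements of this span. We prove all of this by expanding one generating polynomial in an explicit family of factored polynomials and comparing coefficients. The only outside facts used are the row expansion of a Pfaffian and the Jordan curve theorem. The same expansion shows that all diagram pfaffinants lie in the span, which answers a question of Lam and Pylyavskyy.

## 1. Previous work and what is new

Lam and Pylyavskyy [LP] introduced TL-pfaffinants as analogues of the Temperley–Lieb immanants of Rhoades and Skandera [RS]. Their main results are collected in the Theorem of Section 2. The original proof is the only one I know. It builds on [RS] and [LPP], and it quotes Stembridge's Pfaffian formula for nonintersecting paths [St]. Danilov, Karzanov and Koshevoy [DKK1, DKK2] later treated the corresponding questions for minors.

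The theorem is due to Lam and Pylyavskyy; what is new is a simpler proof. We identify the TL-pfaffinants as the coordinates of

$$F_A(x)=\sum_{I\subseteq[2n]}\operatorname{pf}_I(A)\operatorname{pf}_{\bar I}(A)\prod_{i\in I}x_i$$

with respect to certain products of binomials. We work with all subsets $I$, whereas [LP] states its identities for subsets of even size. This removes or shortens the following steps. Numbers refer to the arXiv version of [LP].

| Step | In [LP] | Here |
|---|---|---|
| Independence of the drawing | Three Reidemeister-type moves (§6) | Uniqueness of coordinates |
| Decomposition | A sign-reversing involution, and Lemmas 8 and 9 | One local identity and one factorization |
| Triangularity | Standard tableaux and an order on them (Lemmas 14 and 16, Proposition 18) | The lowest monomial of a product |
| Stembridge's formula | Quoted | Derived in a few lines for planar networks |
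| Test networks | Induction on outer skeletons (Lemma 29) | The pigeonhole principle |

The Corollary in Section 4 is a further consequence. It answers the membership question in [LP, Problem 21] and gives the requested expansion in TL-pfaffinants. The Schur $Q$-positivity conjectures of [LP] are not addressed here.

Several ingredients are known. We keep from [RS, LPP, LP] the device of counting orientations of uncrossed curves. Identity (6) is a form of the skein relation [Ka]. The polynomials $c_E$ below encode orientations of decorated cup diagrams of the kind used in type $D$ Kazhdan–Lusztig theory [LS]. Deriving Pfaffian identities by superposing two configurations is the idea of graphical condensation [Ku, Fu].

## 2. Definitions and the theorem

The objects in this section are those of [LP]. Put $m=2n$. For $I\subseteq[m]$ write $\bar I=[m]\setminus I$ and $x^I=\prod_{i\in I}x_i$.

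**Pfaffians.** Let $A=(a_{ij})$ be a generic skew-symmetric $m\times m$ matrix. Put

$$\operatorname{pf}_I=\sum_\pi(-1)^{\operatorname{cr}(\pi)}a_\pi,\qquad a_\pi=\prod_{(i<j)\in\pi}a_{ij}.$$

Here $\pi$ runs over the perfect matchings of $I$, and $\operatorname{cr}(\pi)$ is the number of crossings of $\pi$. Thus $\operatorname{pf}_\emptyset=1$, and $\operatorname{pf}_I=0$ when $|I|$ is odd. Let $\mathcal P_n$ be the real span of the products $\operatorname{pf}_I\operatorname{pf}_{\bar I}$.

**Diagrams.** A *diagram* $D$ is a noncrossing partial matching of $[m]$ in which no unmatched point lies between the ends of an arc. It is the left half of a symmetric Temperley–Lieb diagram. Unmatched points are called *free*. The diagram is *even* or *odd* according to its number $|D|$ of arcs.

Let $S(E)$ be the set of diagrams obtained from $E$ by deleting some arcs (possibly none) whose smaller ends are odd. A diagram $D$ is *$I$-compatible* if each of its arcs has exactly one end in $I$. It is *$I$-maximal* if, in addition, $D\in S(E)$ holds for no other $I$-compatible $E$.

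**Pfaffinants.** Place $1,\dots,m$ in order on the left side of a rectangle, and their mirror images $1',\dots,m'$ on the right side. Given a perfect matching $\pi$ of $[m]$, draw simple strands $i\to j'$ and $j\to i'$ for each $\{i,j\}\in\pi$. The drawing must be mirror symmetric, with no tangencies or triple points, and any two strands may meet at most once. Each strand then meets the axis exactly once, where it crosses its mirror image.

A crossing has two smoothings. The *horizontal* one respects the directions of the strands. The *vertical* one joins the two incoming ends and joins the two outgoing ends. An *uncrossing* $U$ smooths every crossing, treating mirror-image crossings alike. Its sign is the product of:

- a factor $-1$ for each mirror pair of crossings smoothed horizontally;
- a factor $-1$ for each crossing on the axis smoothed vertically.

Let $D(U)$ record which of $1,\dots,m$ are joined in $U$. Let $\ell(U)$ count the closed loops, a mirror pair counting once. The *diagram pfaffinants* $P'_D$ and the polynomials $P_E$ are

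$$P'_D=\sum_\pi a_\pi\sum_{U:\,D(U)=D}\operatorname{sign}(U)\,2^{\ell(U)},\qquad P_E=\sum_{D\in S(E)}P'_D .$$

The *TL-pfaffinants* are the $P_E$ with $E$ even.

**Networks.** A *planar network* $N$ is a finite acyclic directed graph embedded in a disc, with edge weights in a commutative ring. It has sources $u_1,\dots,u_m$, in order on one boundary interval, and a set of sinks on a disjoint boundary interval. It is *positive* if its weights are positive reals.

Let $Q_I$ be the total weight of the vertex-disjoint families of paths from the sources $u_i$, $i\in I$, to arbitrary sinks. In particular $Q_\emptyset=1$. The skew-symmetric matrix $A(N)$ has entries $a_{ij}=Q_{\{i,j\}}$ for $i<j$.

We attach a pendant edge of weight $1$ at each source and sink and enlarge the disc. This changes no $Q_I$. So we assume that sources and sinks have degree one and are the only points of $N$ on the boundary.

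A *marked subnetwork* $H$ is the multiset of edges of a family of paths, one from each source to some sink, with no vertex on three paths. Each edge of $H$ is single or double. The weight $w(H)$ is the product of the edge weights, with multiplicity.

To form the graph $\Theta(H)$, split each vertex lying on two paths into two vertices, one keeping the incoming edges and the other the outgoing edges. Then delete the double edges and the isolated vertices. The sources and remaining sinks have degree one, and all other vertices have degree two. The *type* of $H$ records which sources are joined in $\Theta(H)$, and $\ell(H)$ counts the components containing no source. Put

$$h_D(N)=\sum_{H\text{ of type }D}2^{\ell(H)}w(H).$$

**Theorem** ([LP, Theorems 4, 7, 13, 20, 27, 33]).

1. *The polynomials $P'_D$ do not depend on the drawings chosen.*

2. *If $|I|$ is even, then every $I$-maximal diagram is even, and*
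$$\operatorname{pf}_I\operatorname{pf}_{\bar I}=\sum_{D\ I\text{-compatible}}P'_D=\sum_{E\ I\text{-maximal}}P_E .$$

3. *For every even $E$ and every planar network $N$,*
$$P_E(A(N))=\sum_{D\in S(E)}h_D(N).$$
*In particular, TL-pfaffinants are nonnegative on positive networks.*

4. *The TL-pfaffinants form a basis of $\mathcal P_n$.*

5. *Let $K=\sum_{E\text{ even}}t_EP_E$ with real $t_E$, and put*
$$t'_D=\sum_{E\text{ even}:\ D\in S(E)}t_E.$$
*Then $K(A(N))\ge0$ for all positive networks $N$ if and only if $t'_D\ge0$ for all diagrams $D$.*

## 3. Two families of polynomials

The points under an arc are matched among themselves. Hence the ends of an arc have opposite parity, and the free points $k_1<k_2<\cdots$ satisfy $k_p\equiv p\pmod 2$. Call $(k_1,k_2),(k_3,k_4),\dots$ the *free pairs* of the diagram. Define

$$b_D=\prod_{(i,j)\in D}(x_i+x_j)\prod_{k\text{ free}}(1+x_k),\qquad
c_D=\prod_{(i,j)\in D}(x_i+x_j)\prod_{(r,s)\text{ free pair}}(1+x_rx_s).$$

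**Lemma 1.**

(a) $b_D=\sum_{E:\,D\in S(E)}c_E$.

(b) *The polynomial $b_D$ is the sum of the $x^I$ for which $D$ is $I$-compatible. The polynomial $c_D$ is the sum of the $x^I$ for which $D$ is $I$-maximal, and these satisfy $|I|\equiv|D|\pmod 2$.*

(c) *If $F=\sum_E\gamma_Ec_E$ over a commutative ring, then each $\gamma_E$ is a fixed integer linear combination of the coefficients of $F$. In particular the $c_E$ are linearly independent, and so are the $b_D$.*

*Proof.* We first check that

$$D\in S(E)\iff E\text{ arises from }D\text{ by turning some free pairs into arcs.}\tag{1}$$

The implication from right to left is immediate. Conversely, if $D\in S(E)$, an arc of $E\setminus D$ joins free points $k_p<k_q$ of $D$ with $p$ odd. If $q>p+1$, the even point $k_{p+1}$ lies under this arc. It must then be the smaller end of another arc of $E\setminus D$, which is not allowed. This proves (1).

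For (a), substitute

$$(1+x_r)(1+x_s)=(1+x_rx_s)+(x_r+x_s)\tag{2}$$

at each free pair of $D$, expand, and use (1).

For (b), expand the products. By (1), an $I$-compatible diagram is $I$-maximal exactly when $I$ contains both or neither of the points of each free pair.

For (c), give $x_i$ weight $i$. The unique monomial of least weight in $c_E$ is $x^{L(E)}$, where $L(E)$ is the set of smaller ends of the arcs. This set determines $E$: take its elements in decreasing order, and join each to the nearest larger point not yet used. So the matrix of coefficients of the monomials $x^{L(E')}$ in the polynomials $c_E$ is unitriangular when ordered by weight. The transition in (a) is unitriangular when ordered by number of arcs. ∎

The $b_D$ count orientations. A *curve system* $\Gamma$ is a finite disjoint union of simple paths and loops in a disc, meeting the boundary exactly in the ends of the paths. We require one boundary interval to contain exactly $m$ ends, labelled $1,\dots,m$ in order. A path from $i$ to $j$ separates the ends between $i$ and $j$ from all other ends. So the joined pairs of labels form a diagram $D$.

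Let $\ell$ be the number of components without a label. For an orientation $o$ of the components, let $I(o)$ be the set of labels at which a path starts. Each component has two orientations, so

$$\sum_o x^{I(o)}=2^{\ell}\,b_D.\tag{3}$$

## 4. The decomposition: parts 1 and 2

**Lemma 2.** *For any choice of drawings,*

$$F_A:=\sum_{I\subseteq[m]}\operatorname{pf}_I\operatorname{pf}_{\bar I}\,x^I=\sum_DP'_D\,b_D=\sum_EP_E\,c_E.\tag{4}$$

*Proof.* The last equality is Lemma 1(a). For the other, fix $\pi$ and look only at the left half of its drawing.

The left half of an uncrossing $U$ is a curve system with $\ell(U)$ unlabelled components. Indeed, a mirror pair of loops leaves one loop, and a symmetric loop leaves one path with both ends on the axis. By (3), the coefficient of $a_\pi$ in $\sum_D P'_Db_D$ is

$$\sum_U\operatorname{sign}(U)\sum_o x^{I(o)}.\tag{5}$$

The crossings cut the strands into segments. Encode $o$ by colouring a segment red if $o$ agrees with the direction of its strand, and blue otherwise. Then $I(o)$ is the set of labels with a red segment. Now fix an arbitrary colouring, and sum $\operatorname{sign}(U)$ over the $U$ for which it encodes an orientation. This sum is a product of one factor for each crossing.

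At a crossing off the axis, let $\alpha,\beta$ be the colours of the incoming segments. Let $\alpha',\beta'$ be the colours of their respective continuations along the strands. With brackets denoting indicators, the factor (vertical minus horizontal) is

$$[\alpha\ne\beta][\alpha'\ne\beta']-[\alpha=\beta'][\beta=\alpha']=(-1)^{[\alpha=\beta]}\,[\alpha=\alpha'][\beta=\beta'].\tag{6}$$

To check (6), note that the first term vanishes if $\alpha=\beta$. If $\alpha\ne\beta$, the first term allows $(\alpha',\beta')=(\alpha,\beta)$ or $(\beta,\alpha)$, and the second term removes the latter.

At a crossing on the axis, with incoming colours $\alpha,\beta$, the factor (horizontal minus vertical) is $1-[\alpha\neq\beta]=[\alpha=\beta]$.

For each $\{i,j\}\in\pi$, the half-strands from $i$ and $j$ form a simple curve joining $i$ to $j$. We have shown that a colouring contributes exactly when each of these curves has a single colour. Such colourings correspond to splittings $\pi=\pi_I\sqcup\pi_{\bar I}$ into matchings of a set $I$ and of its complement.

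Each crossing of two curves of the same colour contributes $-1$. Two curves cross an odd number of times exactly when their ends interlace. So the colouring contributes $(-1)^{\operatorname{cr}(\pi_I)+\operatorname{cr}(\pi_{\bar I})}x^I$ to (5). The sum of these terms is the coefficient of $a_\pi$ in $F_A$. ∎

The polynomial $F_A$ involves no drawings, and the $b_D$ are independent. This proves **part 1**. Taking the coefficient of $x^I$ in (4) and using Lemma 1(b) proves **part 2**.

Every monomial of $F_A$ has even degree in $x$. So Lemma 1(b) and (c) also give

$$P_E=0\quad\text{for odd }E.\tag{7}$$

The following consequence is not needed for the rest of the proof.

**Corollary.** *Every diagram pfaffinant lies in $\mathcal P_n$, and*

$$P'_D=(-1)^{|D|}\sum_{E\in S(D),\ E\text{ even}}P_E .$$

*Proof.* Solving (2) for $1+x_rx_s$ gives $c_E=\sum_{D:\,E\in S(D)}(-1)^{|D|-|E|}b_D$. Substitute this in (4), use (7), and compare coefficients of $b_D$. Each $P_E$ lies in $\mathcal P_n$ by (4) and Lemma 1(c). ∎

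## 5. Networks: part 3

**Lemma 3.** *For every planar network $N$,*

$$Z_N:=\sum_{I\subseteq[m]}Q_IQ_{\bar I}\,x^I=\sum_Dh_D(N)\,b_D=\sum_E\Big(\sum_{D\in S(E)}h_D(N)\Big)c_E.\tag{8}$$

*Proof.* We first check that $\Theta(H)$ is a curve system, that is, that the vertices can be split without creating crossings. Only a vertex $v$ with four single edges needs attention. Take the two paths through $v$ in a family giving $H$. Their parts up to $v$, together with the boundary interval between their sources, contain a simple closed curve through both incoming edges of $v$. Their parts after $v$, together with the boundary interval between their sinks, form a connected set. By acyclicity this set misses the curve. So both outgoing edges lie on one side of the curve, and $v$ can be split.

A term of $Z_N$ consists of a disjoint family of red paths from some set $I$ and a disjoint family of blue paths from $\bar I$. Their union is a marked subnetwork $H$. The terms with a given union $H$ arise by giving both colours to each double edge and one colour to each single edge, subject to two rules:

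- at an interior vertex on one path, the two edges have the same colour;
- at an interior vertex on two paths, each colour enters once and leaves once.

These rules are necessary. They are sufficient because, by acyclicity, each colour class then consists of disjoint paths from sources to sinks.

Direct the red single edges forwards and the blue ones backwards. The rules say exactly that one edge enters and one leaves each degree-two vertex of $\Theta(H)$. So the terms with union $H$ correspond to the orientations $o$ of $\Theta(H)$, with $I=I(o)$. By (3) they sum to $w(H)2^{\ell(H)}b_D$, where $D$ is the type of $H$. Now sum over $H$ and apply Lemma 1(a). ∎

This expansion already contains the planar case of Stembridge's formula.

**Lemma 4.** *If $|I|$ is even, then $Q_I=\operatorname{pf}_I(A(N))$.*

*Proof.* Consider the linear functional

$$\lambda(f)=f(0)-\sum_{j=2}^m(-1)^j\,(\text{coefficient of }x_1x_j\text{ in }f).$$

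We claim that $\lambda(c_E)=0$ for all $E$. The monomials of $c_E$ have degrees $|E|,|E|+2,\dots$, so only two cases matter.

- If $|E|=0$, then $c_E=(1+x_1x_2)(1+x_3x_4)\cdots$, and $\lambda(c_E)=1-1=0$.
- If $|E|=2$, the part of $c_E$ of degree at most two is a product $(x_p+x_q)(x_r+x_s)$. If $x_1$ does not occur in it, then $\lambda(c_E)=0$. If, say, $p=1$, then $\lambda(c_E)=-(-1)^r-(-1)^s=0$, since $r$ and $s$ have opposite parity.

By (8), $\lambda(Z_N)=0$. That is,

$$Q_{[m]}=\sum_{j=2}^m(-1)^j\,Q_{\{1,j\}}\,Q_{[m]\setminus\{1,j\}}.$$

This is the recurrence given by expanding a Pfaffian along its first row. It holds equally for any nonempty even set of sources, after deleting the others and renumbering. Induction on $|I|$ finishes the proof. ∎

By Lemma 4, $F_{A(N)}$ is the part of $Z_N$ of even degree in $x$. By Lemma 1(b), this part consists of the terms with $E$ even on the right of (8). Comparing coefficients of $c_E$ with (4) proves **part 3**.

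## 6. Test networks: parts 4 and 5

**Lemma 5.** *For each diagram $D$ there is a positive network $N_D$ with $h_D(N_D)>0$ and $h_{D'}(N_D)=0$ for all $D'\ne D$.*

*Proof.* Take $m$ parallel wires, the $i$th running from $u_i$ to its own sink. Go through the arcs of $D$ in order of increasing length. For the arc $(i,j)$, in a new column further along the wires, pinch each of the pairs of wires

$$(i,i+1),\ (i+2,i+3),\ \dots,\ (j-1,j)$$

together at a vertex. Give all edges weight $1$.

The wires themselves form a marked subnetwork. So it suffices to show that the type $D'$ of any marked subnetwork equals $D$.

Let $I$ be any set for which $D'$ is $I$-compatible. By (8), $Q_IQ_{\bar I}>0$, so there are disjoint path families from $I$ and from $\bar I$. Let $(i,j)\in D$. Before the column of this arc, no wire in the interval $[i,j]$ touches a wire outside it. So every path from $u_i,\dots,u_j$ passes through one of the $(j-i+1)/2$ vertices of that column. Therefore $I$ and $\bar I$ each contain at most half of $[i,j]$, and hence exactly half.

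The same holds for $[i+1,j-1]$, which is a disjoint union of intervals spanned by arcs of $D$. So $I$ contains exactly one of $i$ and $j$. If $(i,j)$ were not an arc of $D'$, we could have chosen $I$ to contain both. Thus $D\subseteq D'$.

Finally, a free point of $D$ has an isolated wire, so it is also free in $D'$. Hence $D'=D$. ∎

For $K=\sum_{E\text{ even}}t_EP_E$, part 3 gives

$$K(A(N))=\sum_Dt'_D\,h_D(N),\qquad\text{and so}\qquad K(A(N_D))=t'_D\,h_D(N_D).\tag{9}$$

The first equation proves sufficiency in **part 5**, and the second proves necessity.

If $K=0$, then all $t'_D$ vanish by (9). If some $t_E$ were nonzero, such an $E$ with the most arcs would have $t'_E=t_E\neq0$, a contradiction. So the TL-pfaffinants are linearly independent. They lie in $\mathcal P_n$ by (4) and Lemma 1(c), and they span it by part 2. This proves **part 4** and completes the proof of the Theorem. ∎

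## References

[DKK1] V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, *Planar flows and quadratic relations over semirings*, J. Algebraic Combin. 36 (2012), 441–474; arXiv:1102.2578.

[DKK2] V. I. Danilov, A. V. Karzanov, G. A. Koshevoy, *On universal quadratic inequalities for minors of TNN matrices*, arXiv:2506.03754.

[Fu] M. Fulmek, *Graphical condensation, overlapping Pfaffians and superpositions of matchings*, arXiv:0906.4236.

[Ka] L. H. Kauffman, *State models and the Jones polynomial*, Topology 26 (1987), 395–407.

[Ku] E. H. Kuo, *Graphical condensation generalizations involving Pfaffians and determinants*, arXiv:math/0605154.

[LP] T. Lam, P. Pylyavskyy, *Temperley–Lieb pfaffinants and Schur Q-positivity conjectures*, Adv. Math. 218 (2008), 1654–1684; arXiv:math/0612842.

[LPP] T. Lam, A. Postnikov, P. Pylyavskyy, *Schur positivity and Schur log-concavity*, Amer. J. Math. 129 (2007), 1611–1622.

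[LS] T. Lejczyk, C. Stroppel, *A graphical description of $(D_n,A_{n-1})$ Kazhdan–Lusztig polynomials*, arXiv:1205.2935.

[RS] B. Rhoades, M. Skandera, *Temperley–Lieb immanants*, Ann. Comb. 9 (2005), 451–494.

[St] J. R. Stembridge, *Nonintersecting paths, Pfaffians, and plane partitions*, Adv. Math. 83 (1990), 96–131.
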